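# Counting orbitals: the exact spin freezing exponent of the random-field XX chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In high-energy eigenstates of the random-field XX chain, the most polarized spin is observed to approach full polarization as $L^{-\gamma}$. The exponent has so far been obtained from numerical fits and from a toy model, which gives $\gamma_{\rm toy}=1/(2\xi\ln2)$, where $\xi$ is the mean localization length. We prove that $\gamma$ exists at every disorder strength $W$ and derive an exact variational formula for it. The same exponent governs the tail of the magnetization distribution and bounds the correlations across the frozen spin. We then show that the toy formula is exact for a fixed site in a typical sample, but never for the extremes: $\gamma>\gamma_{\rm toy}$ for all $W>0$. At strong disorder the difference tends to an explicit constant, about $0.054$. At weak disorder $\gamma$ is of order $W^2$ and exceeds the toy value by at least 11%.

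## I. Introduction

### A. Context

A highly excited eigenstate of a localized spin chain contains a few spins that are almost classical. The simplest setting for this effect is the XX ring of even length $L$,

$$\mathcal H=\sum_{i=1}^{L}\left(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}-h_iS^z_i\right),\tag{1.1}$$

with independent fields $h_i$ uniform on $[-W,W]$. Let $\delta_i=\frac12-|\langle S_i^z\rangle|$, and let $i^\star$ be the site where it takes its minimum $\delta_{\min}$.

Laflorencie, Lemarié and Macé [2], building on Ref. [3], found that $\delta_{\min}\sim L^{-\gamma}$ and interpreted this as a breaking of the chain. Colbois and Laflorencie [1] then studied Eq. (1.1) in detail by exact diagonalization. They observed a tail $\mathcal P(\delta)\sim\delta^{\alpha}$ with $1+\alpha=1/\gamma$, a Fréchet-type law for the extremes, and correlations across $i^\star$ decaying as $L^{-\theta}$ with $\theta\approx2\gamma$. For $W\gtrsim2$ their exponents are close to

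$$\gamma_{\rm toy}=\frac1{2\xi\ln2},\tag{1.2}$$

which follows if all orbitals are given the same exponential shape [1–3].

Later work applied this diagnostic to the XXZ chain and to ground states [4,5]. Reference [5] also notes that the measured exponent exceeds Eq. (1.2) at weak disorder. To our knowledge, there has been neither a proof that $\gamma$ exists nor an exact expression for it.

### B. The mechanism in short: orbital counting as a warmup

The following heuristic guides the proofs. Let $N(t)$ be the number of orbitals whose weight on site $0$ exceeds $e^{-t}$. To have $\delta_0\le e^{-t}$, these orbitals must be all empty or all filled, which has probability about $2^{-N(t)}$. An orbital of energy $E$ is counted when its center lies within $t\,\xi(E)$ of the site. Typically, then, $N(t)\approx2\xi t$, and Eq. (1.2) follows.

A long chain, however, offers many local environments, so the relevant quantity is the disorder average of $2^{-N(t)}$. An atypical stretch of length $O(t)$ has probability $e^{-O(t)}$ and can lower $N(t)$ by an amount of order $t$. The true exponent comes from the best compromise between this cost and this gain.

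Two ingredients have precedents. Reading amplitudes off a logarithmic potential goes back to Thouless [6], and Aggarwal [7] proved a finite-sample version for the Toda Lax matrix. Macera [8] showed, for the eigenfunction correlator at large disorder, that averaged and typical decay rates differ.

### C. Main results and outline

Section II gives the exact exponent (Theorem 1). Section III compares it with the toy model (Theorem 2). Section IV states what remains open. The Supplemental Material lists the published results that we use, labelled T1–T6, and proves the technical lemmas.

## II. Exact exponent of the many-body Anderson insulator

### A. The XX model and its eigenstates

In the sector $S^z_{\rm tot}=0$, Eq. (1.1) describes $L/2$ free fermions with one-body Hamiltonian $H/2$, where

$$(H\phi)(x)=\phi(x+1)+\phi(x-1)+v_x\phi(x).$$

The potential $v_x=-2h_x$ is uniform on $[-V,V]$, with $V=2W$. One bond may carry a minus sign, which a gauge transformation moves out of any arc under consideration. All energies lie in $[-B,B]$ with $B=V+2$, and we set $b=\ln(2B+1)$.

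At infinite temperature, the set $\mathcal O$ of filled orbitals $\phi_m$ is uniform among all sets of size $L/2$, and

$$\langle n_x\rangle=\langle S^z_x\rangle+\tfrac12=\sum_{m\in\mathcal O}\phi_m(x)^2 .$$

The symbols $\mathbb P$ and $\mathbb E$ refer to the potential and $\mathcal O$ together. As above, $N(\tau)=\#\{m:\phi_m(0)^2>e^{-\tau}\}$.

### B. Variational formula

Let $\mathcal M$ be the weakly compact set of translation-invariant laws on $[-V,V]^{\mathbb Z}$, and let $Q_0$ be the true law of the potential. Each $Q\in\mathcal M$ has a relative entropy per site $I(Q)$ with respect to $Q_0$, an averaged density of states $\rho_Q$, and a Lyapunov exponent

$$\lambda_Q(E)=\int\ln|E-E'|\,\rho_Q(dE').$$

On $[-B,B]$ we have $0\le\lambda_Q\le b$ (Sec. S1). We write $\rho_0,\lambda_0$ when $Q=Q_0$. The mean localization length of Ref. [1] is $\xi=\int d\rho_0/(2\lambda_0)$.

A *profile* is a map $r\mapsto Q_r\in\mathcal M$ on $[-R,R]$ that is constant on finitely many pieces, with $0$ among the cut points. It describes the local statistics of the potential near site $rt$. Define

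$$u(r,E)=2\left|\int_0^r\lambda_{Q_{r'}}(E)\,dr'\right|,$$

$$\mathcal I=\int_{-R}^RI(Q_r)\,dr,\qquad \mathcal N=\int_{-R}^R\rho_{Q_r}\{E:u(r,E)<1\}\,dr,$$

$$\boxed{\ \kappa_R=\inf_{\rm profiles}\left(\mathcal I+\mathcal N\ln2\right).\ }\tag{2.1}$$

The constant profile $Q_0$ gives $\kappa_R\le2\xi\ln2$. Since $u<1$ for $|r|<1/(2b)$, we also have $\kappa_R\ge(\ln2)/b$ for large $R$.

**Theorem 1.** *Let $W>0$. For large $R$, $\kappa_R$ equals a constant $\kappa$. Put $\gamma=1/\kappa$.*

*(i) As $t\to\infty$, uniformly in $L\ge t^2$,*
$$\mathbb P(\delta_0\le e^{-t})=e^{-t/\gamma+o(t)}.$$

*(ii) For $a>\gamma$,*
$$\mathbb P(\delta_{\min}\le L^{-a})=L^{1-a/\gamma+o(1)}.$$
*For $0<a<\gamma$, $\mathbb P(\delta_{\min}>L^{-a})$ decays faster than any power of $L$. Consequently $\ln\delta_{\min}/\ln L\to-\gamma$ in probability, and $\mathbb E\,\delta_{\min}=L^{-\gamma+o(1)}$.*

*(iii) For every $\epsilon>0$, the connected correlation across $i^\star$ satisfies $|C^{zz}_{i^\star-1,i^\star+1}|\le L^{-2\gamma+\epsilon}$ with probability tending to one.*

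### C. Statistics of the orbital count

Fix $R$ and $0<\epsilon<1/8$, and let $t\to\infty$. Put $n=\lfloor Rt\rfloor$ and $\Lambda=\{-n,\dots,n\}$. Let $H_\Lambda$ be the open chain on $\Lambda$, and $N_\Lambda$ its orbital count.

#### 1. Three lemmas

The first lemma replaces the ring by this box.

**Lemma 1.** *For every $K>0$ and all sufficiently large $R$, the following holds with probability at least $1-e^{-Kt}$, for large $t$ and $L\ge2n+4$. For all $\tau\le2t$,*

$$N_\Lambda(\tau-1)\le N(\tau)\le N_\Lambda(\tau+1),\qquad \sum_{m:\ \phi_m(0)^2\le e^{-\tau}}\phi_m(0)^2\le2|\Lambda|e^{-\tau}.\tag{2.2}$$

*Moreover, every orbital with $\phi_m(0)^2>e^{-3t}$ is within $O(e^{-5t})$ in norm of an eigenvector of $H_\Lambda$. The same holds with site $\pm1$ in place of $0$.*

An orbital could also escape the count by having a node at the origin. In a mirror-symmetric potential, about half of them do. Call an eigenvector of $H_\Lambda$ *nodal* if $|\phi(0)|\le e^{-\epsilon t}\max_\pm|\phi(\pm1)|$.

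**Lemma 2.** *(a) For every $K$ and large $t$, there are only $O(t/\ln t)$ nodal eigenvectors, with probability at least $1-e^{-Kt}$.*

*(b) Conditionally on all $v_x$ with $x\ne\pm1$, a nodal eigenvector exists with probability $O(te^{-\epsilon t})$.*

Now take a profile whose pieces, labelled by $j$, have lengths at most $\epsilon/(2b)$. Let $Q_j$ be its values, and let $\Lambda_j$ be the set of sites $x\neq0$ with $x/t$ in piece $j$. A sequence of potentials *follows* the profile if the empirical field (T5) of each $\Lambda_j$ tends to $Q_j$. We compute these fields without the sites $\pm1$, which affects no limit.

**Lemma 3.** *Suppose that $v$ follows the profile.*

*(a) At least $(\mathcal N-o(1))t$ eigenvectors of $H_\Lambda$ satisfy $\max_{|x|\le1}\phi(x)^2>e^{-(1+2\epsilon)t}$.*

*(b) Put $v'_0=v_0$ and $v'_x=(1-\eta/V)v_x+s_j$ on $\Lambda_j$, with independent shifts $s_j$ uniform on $[-\eta,\eta]$. If $\eta>0$ is small enough, depending only on $\epsilon,R,W$, the count $N'_\Lambda$ for $v'$ obeys*
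$$\mathbb E_s\,N'_\Lambda\big((1-4\epsilon)t\big)\le(\mathcal N+\epsilon+o(1))\,t .$$

The shifts destroy resonances between different pieces, so no localization property of the $Q_j$ is needed.

#### 2. Disorder average

**Proposition 4.** *For every sufficiently large $R$, $\ \mathbb E\,2^{-N(\tau)}=e^{-\kappa_R\tau+o(\tau)}$, uniformly in $L\ge\tau^2/4$.*

The left side does not involve $R$, so $\kappa_R$ is eventually constant.

*Proof.* Use Lemma 1 with $K>2\xi\ln2+1\ge\kappa_R+1$.

*Upper bound.* Fix a partition as in Lemma 3. Every tuple $(Q_j)$ has a closed neighborhood $U$ with two properties at large $t$:

- If the empirical fields lie in $U$, the count in Lemma 3(a) is at least $(\mathcal N-\epsilon)t$. Otherwise, shrinking $U$ would produce a sequence contradicting that lemma.
- They lie in $U$ with probability at most $e^{-(\min(\mathcal I,K)-\epsilon)t}$, by T5 and the lower semicontinuity of $I$.

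By compactness, finitely many such $U$ cover all tuples. Let $\mathcal N_U$ be the corresponding values of $\mathcal N$. A non-nodal eigenvector counted in Lemma 3(a) has $\phi(0)^2>e^{-(1+4\epsilon)t}$. Lemmas 1 and 2(a) therefore give, outside an event of probability $2e^{-Kt}$,

$$2^{-N((1+4\epsilon)t+1)}\le\sum_U\mathbf 1_U\,2^{-(\mathcal N_U-\epsilon-o(1))t}.\tag{2.3}$$

The right side has mean at most $e^{-(\kappa_R-2\epsilon-o(1))t}$.

*Lower bound.* Choose a profile with $\mathcal I+\mathcal N\ln2\le\kappa_R+\epsilon$, and refine its partition. By T5, there are events $\Omega_t$ of probability at least $e^{-\mathcal It-o(t)}$ on which the empirical fields lie in neighborhoods shrinking to the $Q_j$.

For fixed shifts, $v\mapsto v'$ maps the cube $[-V,V]^\Lambda$ injectively into itself, with Jacobian $(1-\eta/V)^{2n}$. Change variables, average over the shifts, and apply Jensen's inequality and Lemma 3(b):

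$$\mathbb E\,2^{-N_\Lambda((1-4\epsilon)t)}\ge(1-\eta/V)^{2n}\,\mathbb P(\Omega_t)\,2^{-(\mathcal N+\epsilon+o(1))t}.$$

Lemma 1 transfers this bound to the ring. Letting $\eta\to0$ and then $\epsilon\to0$ completes the proof. ∎

### D. Extreme polarizations and chain breaks

We now prove the three parts of Theorem 1.

#### 1. Tail of the distribution

A given set of $N\le L/2$ orbitals is empty with probability

$$\prod_{k=0}^{N-1}\frac{L/2-k}{L-k}\in\left[2^{-N}(1-2N/L)^N,\ 2^{-N}\right].$$

It is full with the same probability. Hence $\mathbb P(\delta_0\le e^{-t}\mid v)\le2\cdot2^{-N(t)}$.

Conversely, set $\tau=t+\ln(2|\Lambda|)$. On the event of Lemma 1, emptying the $N(\tau)\le|\Lambda|$ heaviest orbitals forces $\delta_0\le e^{-t}$, by Eq. (2.2). On that event, for $L\ge t^2$,

$$c_R\,2^{-N(\tau)}\le\mathbb P(\delta_0\le e^{-t}\mid v)\le2\cdot2^{-N(t)},\tag{2.4}$$

with $c_R>0$. Proposition 4 now gives part (i).

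#### 2. Spin freezing

Take $t=a\ln L$. A union bound gives $\mathbb P(\delta_{\min}\le L^{-a})\le L^{1-\kappa a+o(1)}$.

For the converse, place $M=\lfloor L/|\Lambda|^2\rfloor$ disjoint translates $\Lambda^{(i)}$ of $\Lambda$ on the ring. Lemma 1 holds in all of them, except with probability at most $L^{1-Ka}$. The orbitals of weight above $e^{-\tau}$ at different centers then form disjoint sets, because each is concentrated in its own box. These sets have sizes at most $N_i=N_{\Lambda^{(i)}}(\tau+1)$, and the $N_i$ are independent.

Reveal the occupations of these orbitals one at a time. At most $L/|\Lambda|$ are revealed, so each is empty with conditional probability at least $\frac12-1/|\Lambda|$. The whole set in box $i$ is therefore empty with conditional probability at least $2^{-N_i}/10$. Thus

$$\mathbb P(\delta_{\min}>L^{-a})\le\left(1-\tfrac1{10}\mathbb E\,2^{-N_1}\right)^M+L^{1-Ka}\le\exp\left(-L^{1-\kappa a+o(1)}\right)+L^{1-Ka}.$$

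Since $K$ is arbitrary, part (ii) follows.

#### 3. Weak links

Suppose that $\langle n_0\rangle\le e^{-t}$ but $\langle n_1\rangle>e^{-(1-4\epsilon)t}$. On the event of Lemma 1 for site $1$, some filled orbital has $\phi_m(1)^2>e^{-(1-3\epsilon)t}$. It also has $\phi_m(0)^2\le e^{-t}$, so the nearby eigenvector of $H_\Lambda$ is nodal. The same holds for site $-1$, and for holes in place of particles.

Such a mismatch therefore has probability at most

$$2\,\mathbb E\left[2^{-N(t)}\mathbf 1_{\text{a nodal eigenvector exists}}\right]+2e^{-Kt}.$$

Bound $2^{-N(t)}$ by Eq. (2.3), used with an arbitrarily small tolerance in place of $\epsilon$. The events $U$ do not involve $v_{\pm1}$, so Lemma 2(b) bounds the probability by $e^{-(\kappa+\epsilon-o(1))t}$.

Take $t=a\ln L$ with $1/(\kappa+\epsilon)<a<\gamma$. With probability tending to one, no site has a mismatch and $\delta_{i^\star}\le e^{-t}$. By Wick's theorem, $|C^{zz}_{xy}|=|\langle c^\dagger_xc_y\rangle|^2$. This is at most $\langle n_x\rangle\langle n_y\rangle$, and likewise for holes. The correlation across $i^\star$ is thus at most $L^{-2a(1-4\epsilon)}$. Letting $\epsilon\to0$ proves part (iii). ∎

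## III. Consequences for the toy model

Let $g(p)=\frac12\int_{-1}^1\ln|p-p'|\,dp'$. This function is even, continuous and increasing in $|p|$. On $[0,1]$,

$$g(p)=\tfrac12\left[(1+p)\ln(1+p)+(1-p)\ln(1-p)\right]-1 .$$

**Theorem 2.** *(i) As $t\to\infty$ with $L\ge t^2$, $\ -t^{-1}\ln\mathbb P(\delta_0\le e^{-t}\mid v)\to1/\gamma_{\rm toy}$ in probability.*

*(ii) For every $W>0$, $\ \gamma>\gamma_{\rm toy}$.*

*(iii) As $W\to\infty$, $\ \gamma=\log_2(W/W_\star)+o(1)$ and $\gamma_{\rm toy}=\log_2(W/W_0)+o(1)$, where*
$$W_\star=\frac12\exp\left[-\frac1{\ln2}\int_0^1\frac{g(p)}{2-p}\,dp\right]\approx1.079,\qquad W_0=\frac{e^{3/2}}4\approx1.120 .$$

*(iv) As $W\to0$, $\ \gamma_{\rm toy}\sim W^2/(3\ln2)$ and*
$$1.11\le\liminf\frac{\gamma}{\gamma_{\rm toy}}\le\limsup\frac{\gamma}{\gamma_{\rm toy}}\le24 .$$

In the proofs, $R$ is taken as large as needed.

### A. A fixed site in a typical sample

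Almost every potential follows the constant profile $Q_0$, for which $\mathcal N=2\xi$. Lemmas 1, 2(a) and 3(a) give $N(t)\ge(2\xi-o(1))t$ with probability tending to one. The matching upper bound is proved at the end of Sec. S4. Equation (2.4) then yields part (i).

### B. Rare environments matter at every disorder

Use a law $Q$ for $|r|<r_0=1/(2b)$, and $Q_0$ elsewhere. In the inner region every energy is counted. Beyond it, energy $E$ remains counted over a further length $(1-2r_0\lambda_Q(E))/(2\lambda_0(E))$. Hence

$$\kappa\le2\xi\ln2+2r_0\left[I(Q)-(\Phi(Q)-1)\ln2\right],\tag{3.1}$$

where

$$\Phi(Q)=\int\frac{\lambda_Q}{\lambda_0}\,d\rho_0=\int f\,d\rho_Q,\qquad f(E)=\int\frac{\ln|E-E'|}{\lambda_0(E')}\,\rho_0(dE').$$

Clearly $\Phi(Q_0)=1$. The function $f$ is even. It is also absolutely continuous, because $f'$ is the Hilbert transform of a bounded, compactly supported density (T1, T4). Section S5 proves the following.

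**Lemma 5.** *Some periodic potential with values in $[-V,V]$ has $\Phi\ne1$.*

On a block of $\ell$ sites, let $F=\operatorname{tr}f(H_{\rm block})$. Let $q_0$ be the true law of the block, and let $q$ be uniform on a small neighborhood of this periodic pattern within the cube. For large $\ell$ we can then arrange $|\mathbb E_qF-\mathbb E_{q_0}F|\ge c\ell$, with $c>0$.

Let $Q_\vartheta$ consist of independent blocks of law $q_0+\vartheta(q-q_0)$, with a uniformly random origin. This is a probability law for small $\vartheta$ of either sign, and $I(Q_\vartheta)=O(\vartheta^2)$.

To evaluate $\Phi(Q_\vartheta)$, change the law of one block at a time. Cutting out a block is a perturbation of rank at most four, so Eq. (S2) gives

$$\Phi(Q_\vartheta)-1=\frac\vartheta\ell\left[\mathbb E_qF-\mathbb E_{q_0}F+\Delta\right],\qquad|\Delta|\le8\|f'\|_1 .$$

Fix $\ell$ with $c\ell>8\|f'\|_1$. For the appropriate sign of $\vartheta$, the gain in Eq. (3.1) is linear in $\vartheta$ while the cost is quadratic. This proves part (ii).

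### C. Strong disorder

Put $\mathcal L=\ln V$ and $\lambda_Q(Vp)=\mathcal L+g_Q(p)$, and measure energies in units of $V$. We use three facts for large $V$:

- On the spectrum, $g_Q\le\ln(2B/V)\le1$.
- By Weyl's inequality, $\rho_Q$ is obtained from the one-site marginal of $Q$ by moving mass at most $2/V$.
- If $Q$ has independent sites with density at most twice the uniform one, $\rho_Q$ has density at most $1$ (T1), so $g_Q$ is bounded.

It follows that $g_{Q_0}\to g$ uniformly. Thus $1/(2\xi)=\mathcal L+\int_0^1g+o(1)$, and $\int_0^1g=\ln2-\frac32$ gives $W_0$.

The two sides of a profile decouple, so consider $r>0$ and write $r=(1-x/\mathcal L)/(2\mathcal L)$. Let $r_1$ correspond to $x=1$. For $r\le r_1$ we always have $u<1$, and this core contributes $r_1\ln2$. We call $-2\le x\le1$ the boundary layer. Let $p(x)$ be the fraction of $[-1,1]$ on which $g<x$.

*Lower bound.* A nearly optimal half-profile costs at most $\xi\ln2+\mathcal L^{-3}=r_1\ln2+O(\mathcal L^{-2})$. By convexity, its average $\bar Q$ over the core has $I(\bar Q)=O(1/\mathcal L)$. Pinsker's inequality then shows that $\rho_{\bar Q}$ tends weakly to the uniform law. Bounding $\ln|p-p'|$ above by $\ln|p+iy-p'|$, with $y$ arbitrarily small, we get $g_{\bar Q}\le g+o(1)$ uniformly. In the boundary layer,

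$$u(r,Vp)\le1+\frac{g(p)-x+o(1)}{\mathcal L}.\tag{3.2}$$

The counted energies therefore include an interval $A$ of uniform measure $p(x)-o(1)$. Shrink $A$ by $2/V$, and let $q$ be the one-site marginal of $Q_r$. The cost per unit length is at least

$$D(q\,\|\,{\rm uniform})+q(A)\ln2\ \ge\ -\ln\left(1-\tfrac12p(x)\right)-o(1),\tag{3.3}$$

by the Gibbs variational inequality. Here $D$ is the relative entropy.

*Upper bound.* Use $Q_0$ outside the boundary layer. Inside it, use independent sites with density proportional to $2^{-\mathbf 1\{g<x\}}$, with $x$ finely discretized. Both (3.2) and (3.3) become asymptotic equalities, and $u>1$ at all energies once $x=-2$.

The two bounds agree, so

$$\kappa=2r_1\ln2-\frac1{\mathcal L^2}\int_{-2}^1\ln\left(1-\tfrac12p(x)\right)dx+o(\mathcal L^{-2})=\frac{\ln2}{\mathcal L}-\frac1{\mathcal L^2}\int_0^1\frac{g(p)}{2-p}\,dp+o(\mathcal L^{-2}).$$

Inverting gives part (iii). The gap $\gamma-\gamma_{\rm toy}$ tends to $\log_2(W_0/W_\star)\approx0.054$. Its smallness is consistent with the close agreement reported in Ref. [1].

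### D. Weak disorder

Section S6 proves two estimates:

$$\lambda_0(E)\ge cV^2\quad(V\le1,\ |E|\le B),\qquad\qquad\int\lambda_Q\sin^2\varphi_Q\,d\rho_Q\le\frac{V^2}8\quad(Q\in\mathcal M),\tag{3.4}$$

where $\varphi_Q(E)=\pi\rho_Q((E,\infty))$.

As $W\to0$, every $\rho_Q$ tends to the law of $2\cos k$ with $k$ uniform on $[0,\pi]$. The first estimate controls the band center and edges, so T6 gives $\xi\sim3/(2W^2)$.

Let $Q$ have independent sites with density $\frac12+|v|/V$ relative to the uniform law. Its variance is larger by a factor $5/4$, and

$$I(Q)=\int_{1/2}^{3/2}z\ln z\,dz<0.043 .$$

Use $Q$ for $|r|\le r_2=12/(5W^2)$, and $Q_0$ beyond. By T6, $2r_2\lambda_Q(2\cos k)\to1/\sin^2k\ge1$. The inner region thus contributes $r_2(1+o(1))$ to $\mathcal N$. The outer region contributes $o(W^{-2})$, again by the first estimate. Hence

$$\limsup W^2\kappa\le\tfrac{12}5\left[\ln2+2I(Q)\right]<1.87<\frac{3\ln2}{1.11}.$$

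For the opposite bound, let $\bar Q$ be the average of an arbitrary half-profile over $[0,r]$, with $r=V^{-2}$. On this range $u\le2r\lambda_{\bar Q}$. The half-profile therefore contributes to $\mathcal N$ at least

$$r\,\rho_{\bar Q}\{2r\lambda_{\bar Q}<1\}\ge r\int(1-2r\lambda_{\bar Q})\sin^2\varphi_{\bar Q}\,d\rho_{\bar Q}\ge r\left(\frac12-\frac14\right).$$

So $\gamma\le8W^2/\ln2$ for every $W$, which completes part (iv). ∎

## IV. Conclusions

Spin freezing in the random-field XX chain occurs at every disorder strength, with the exponent given by Eq. (2.1). The tail exponent satisfies $1+\alpha=1/\gamma$, the typical and average freezing exponents coincide, and $\theta\ge2\gamma$. The toy model accounts exactly for rare occupation patterns. It omits rare field configurations, which always increase $\gamma$.

These results are asymptotic and have logarithmic accuracy. They determine the index of the Fréchet-type law proposed in Ref. [1], but do not prove convergence to that law, which requires control of subexponential prefactors. We also leave open the reverse inequality $\theta\le2\gamma$, the exact weak-disorder coefficient, and the interacting chain.

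## References

1. J. Colbois and N. Laflorencie, arXiv:2305.10574.
2. N. Laflorencie, G. Lemarié and N. Macé, arXiv:2004.02861.
3. M. Dupont, N. Macé and N. Laflorencie, Phys. Rev. B **100**, 134201 (2019).
4. J. Colbois, F. Alet and N. Laflorencie, arXiv:2403.09608.
5. J. Colbois, N. Chepiga, S. Adam, G. Lemarié and N. Laflorencie, arXiv:2512.09029.
6. D. J. Thouless, J. Phys. C **5**, 77 (1972).
7. A. Aggarwal, arXiv:2503.08018.
8. D. Macera, arXiv:2307.07626.
9. M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).
10. N. Minami, Commun. Math. Phys. **177**, 709 (1996).
11. L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).
12. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Sec. 6.5.
13. W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).
14. H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963); F. Ledrappier, Lecture Notes in Math. **1097**, 305 (1984).
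15. P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).
16. E. Korotyaev and I. V. Krasovsky, arXiv:math/0205319.

# Supplemental material

## S1. Standard tools

For an interval $D$, let $G_D$ be the Green function of $H_D$, and let $P_D(z)=\det(z-H_D)$.

**T1 (spectral averaging and Wegner bound [9]).** For an orthogonal projection $\Pi$ and a Borel set $A$,
$$\int ds\,\operatorname{tr}[\Pi\,\mathbf 1_A(H+s\Pi)]\le|A|\operatorname{tr}\Pi .$$
For independent sites, the density of states is bounded by the supremum of the one-site density.

**T2 (localization [9,10]).** There are $\sigma\in(0,1)$ and $C,c>0$ such that $\mathbb E|G_D(x,x';E)|^\sigma\le Ce^{-c|x-x'|}$ for all $|E|\le B$, all $x\in D$, and $x'$ an endpoint of $D$.

**T3 (Minami estimate [10]).** Two eigenvalues of $H_D$ lie within $d$ of each other with probability at most $C|D|^2d$.

**T4 (positivity and Lifshitz tails [11]).** The function $\lambda_0$ is continuous and strictly positive, and $\rho_0([B-x,B])=O(x^2)$.

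**T5 (Donsker–Varadhan theorem [12]).** The empirical field of $m$ sites is the law of their periodic repetition with a uniformly random origin. It satisfies a large deviation principle on $\mathcal M$ with speed $m$ and convex, lower semicontinuous rate $I$.

**T6 (weak disorder [11]).** For independent centered potentials of fixed bounded shape and amplitude $V\to0$,
$$\lambda(2\cos k)=\frac{\operatorname{Var}v}{8\sin^2k}+o(V^2),$$
uniformly for energies in compact subsets of $(-2,2)\setminus\{0\}$.

We also need three elementary facts.

First, $1/P_D$ is a corner element of the resolvent, up to sign, so $|P_D(E+iy)|\ge y$. Taking $|D|\to\infty$ and then $y\to0$ gives $\lambda_Q\ge0$. For $y\le\frac12$ and $|E|\le B$, each factor of $|P_D(E+iy)|$ is at most $e^b$. It is at most $\sqrt y$ if the eigenvalue lies within $y$ of $E$. As in Ref. [13], it follows that

$$\#\{\text{eigenvalues of }H_D\text{ within }y\text{ of }E\}\le2+\frac{2b|D|}{\ln(1/y)}.\tag{S1}$$

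Second, interlacing gives

$$|\operatorname{tr}f(H)-\operatorname{tr}f(H')|\le\operatorname{rank}(H-H')\,\|f'\|_1,\tag{S2}$$

with the norm taken on $[-B,B]$. Cutting a bond or deleting an end site therefore changes $\ln|P_D(E+iy)|$ by $O_y(1)$.

Third, for continuous $\chi$ and $D\subset\Lambda$, uniformly in the potential,

$$\operatorname{tr}[\mathbf 1_D\,\chi(H_\Lambda)]=\operatorname{tr}\chi(H_D)+o(|D|).\tag{S3}$$

If the empirical field of $D$ tends to $Q$, both sides equal $|D|\int\chi\,d\rho_Q+o(|D|)$. These statements hold for polynomials by locality, and extend by uniform approximation.

## S2. From the ring to a box: proof of Lemma 1

Write $w_m=\phi_m(0)^2$. For a site $x$ at distance $d\ge1$ from the origin, take $D=(-d,d)$. The eigenvalue equation gives $|\phi_m(0)|\le\min(1,\Gamma(E_m))$, where

$$\Gamma(E)=\sum_\pm|G_D(0,\pm(d-1);E)|.$$

Since $\Gamma$ does not depend on $v_x$, T1 and T2 yield

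$$\mathbb E\sum_mw_m\phi_m(x)^2\le\frac1{2V}\int_{-B}^B\mathbb E\,\Gamma(E)^\sigma\,dE\le C'e^{-cd}.$$

Take $R$ large, and use Markov's inequality and T3. With probability at least $1-e^{-Kt}$, all gaps of $H_\Lambda$ exceed $e^{-(K+1)t}$ and

$$\sum_mw_m\|\phi_m\|^2_{\Lambda^c}\le e^{-(2K+15)t}.$$

Insert $1=\|\phi_m\|_\Lambda^2+\|\phi_m\|_{\Lambda^c}^2$ and use $\sum_m\|\phi_m\|^2_\Lambda=|\Lambda|$. This proves the last inequality in Eq. (2.2), even for $\tau\le3t$.

If $w_m>e^{-3t}$, then $\|\phi_m\|_{\Lambda^c}\le e^{-(K+6)t}$. The restriction of $\phi_m$ to $\Lambda$ solves the eigenvalue equation of $H_\Lambda$ to this accuracy. By the gap bound, it is within $O(e^{-5t})$ of a normalized eigenvector. Orthogonality makes these partners distinct.

The partners carry total weight at least $1-3|\Lambda|e^{-3t}$ at the origin. Every other eigenvector of $H_\Lambda$ thus has weight below $e^{-2t}$ there, and the comparison of counts follows. The argument for the sites $\pm1$ is identical. ∎

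## S3. Nodes are rare: proof of Lemma 2

The idea is that $2k-1$ nodes at separated energies determine $k$ values of the potential.

Let $\zeta=e^{-\epsilon t}$. Since $\phi(1)+\phi(-1)=(E-v_0)\phi(0)$, a nodal eigenvector has $|\phi(0)|\le2\zeta|\phi(\pm1)|$ for both signs. By reflection, it suffices to treat those with $\sum_{x\le0}\phi(x)^2\ge\frac12$. Call them *left-nodal*.

Fix $k$, and condition on the whole potential except $\mathbf v=(v_1,\dots,v_k)$. On $[-n,0]$, an eigenvector of energy $E$ is proportional to $\psi_E(x)=P_{[-n,x-1]}(E)$, which does not depend on $\mathbf v$.

These components have degrees $0,\dots,n$. The spherical curve $E\mapsto\psi_E/\|\psi_E\|$ therefore meets each hyperplane through the origin at most $n$ times. By Crofton's formula its length is at most $\pi n$. Divide the energy axis into $3n$ cells, each corresponding to an arc of length at most $\pi/3$.

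Let $\phi,\phi'$ be left-nodal for $\mathbf v,\mathbf v'$, with energies $E,E'$ in the same cell. Then $|\sum_{x\le0}\phi(x)\phi'(x)|\ge\frac14$. Green's identities on the left half and on the whole box read

$$(E-E')\sum_{x\le0}\phi(x)\phi'(x)=\phi(1)\phi'(0)-\phi(0)\phi'(1),$$

$$(E-E')\langle\phi,\phi'\rangle=\sum_{x=1}^k(v_x-v'_x)\phi(x)\phi'(x).$$

The first gives $|E-E'|\le16\zeta|\phi(1)\phi'(1)|$. Divide the second by $\phi(1)\phi'(1)$, and use $\phi(x)/\phi(1)=P_{[1,x-1]}(E)+O(\zeta)$. We obtain $Y(E)=O(\zeta)$, where

$$Y=\sum_{x=1}^k(v_x-v'_x)\,P_{[1,x-1]}\,P'_{[1,x-1]}.$$

Here and in Sec. S4, a prime on $P$ refers to the primed potential.

Fix a list of $2k-1$ cells, allowing repetitions. Let $S$ be the set of $\mathbf v$ having left-nodal eigenvectors in these cells, with energies mutually at least $1/t$ apart.

For $\mathbf v,\mathbf v'\in S$, Lagrange interpolation shows that all coefficients of $Y$ are $O(\zeta t^{2k-2})$. The products in $Y$ are monic, of degrees $0,2,\dots,2k-2$, with bounded coefficients. Solving this triangular system gives $|\mathbf v-\mathbf v'|=O(\zeta t^{2k-2})$. The union of the sets $S$ over all lists thus has probability

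$$O\left((3n)^{2k-1}(\zeta t^{2k-2})^k\right).$$

Taking $k=1$ proves (b). For (a), take $k>K/\epsilon$. Outside this union, all left-nodal energies lie within $1/t$ of at most $2k-2$ points. Equation (S1) bounds their number by $O(t/\ln t)$. ∎

## S4. Counting along a profile: proof of Lemma 3

We treat the pieces with $r>0$, the others being mirror images. Let $x_j$ be the first site of $\Lambda_j$, and let $u_j(E)$ be the value of $u$ at the inner end of piece $j$. On that piece, $u_j\le u\le u_j+\epsilon$.

Define $u_j^y$ by replacing $\ln|E-E'|$ with $\ln|E+iy-E'|$. It is continuous and decreases to $u_j$ as $y\downarrow0$. For fixed $y$, Eqs. (S2) and (S3) give, uniformly in $|E|\le B$,

$$\frac2t\ln|P_{[1,x_j-1]}(E+iy)|\to u_j^y(E),\qquad\frac2t\ln\left|\frac{P_{[-n,x_j-1]}(E+iy)}{P_{[-n,-1]}(E+iy)}\right|\to u_j^y(E).\tag{S4}$$

### Part (a)

For $x\ge2$,

$$\phi(x)=P_{[1,x-1]}(E)\,\phi(1)-P_{[2,x-1]}(E)\,\phi(0).$$

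Let $O_j=\{u_j^y<1\}$. Since $|P(E)|\le|P(E+iy)|$, both squared coefficients are at most $e^{(1+\epsilon+o(1))t}$ for $x\in\Lambda_j$ and $E\in O_j$.

An eigenvector with energy in $O_j$ that is not counted in (a) therefore has $\|\phi\|^2_{\Lambda_j}\le e^{-\epsilon t+o(t)}$. Hence the count is at least

$$\sum_j\sum_{\phi\ \rm counted}\|\phi\|_{\Lambda_j}^2\ \ge\ \sum_j\operatorname{tr}[\mathbf 1_{\Lambda_j}\mathbf 1_{O_j}(H_\Lambda)]-o(1).$$

As $O_j$ is open, this is at least $\sum_j|\Lambda_j|\rho_{Q_j}(O_j)-o(t)$. When $y\downarrow0$, $O_j$ increases to $\{u_j<1\}$. This set contains $\{u(r,\cdot)<1\}$ throughout the piece, which proves (a).

### Part (b)

Take $y=\eta/\ln(1/\eta)$. Suppose that $E$, or each zero of $P_D$, moves by at most $3\eta$. A zero within $\sqrt\eta$ of $E$ then changes $\ln|P_D(E+iy)|$ by at most $\ln(1+3\eta/y)$. Any other zero changes it by $O(\sqrt\eta)$. By Eq. (S1), the total change is at most $c_\eta|D|+O_\eta(1)$, where $c_\eta\to0$ as $\eta\to0$.

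Passing from $v$ to $v'$ moves eigenvalues by at most $2\eta$. For small $\eta$ and large $t$, Eq. (S4) therefore holds for $v'$ with error below $\epsilon/2$. Likewise, $u_j^y$ varies by less than $\epsilon/2$ over a distance $3\eta$.

With $D=[-n,x_j-1]$, define

$$A_j=\{E:|P'_D(E)|<e^{-\epsilon t}|P'_D(E+iy)|\}.$$

This set does not depend on $s_j$. The nonnegative function $\ln|P'_D(E+iy)/P'_D(E)|$ has integral $\pi y|D|$ over $\mathbb R$, so $|A_j|\le\pi y|\Lambda|/(\epsilon t)$.

An eigenvector for $v'$ is proportional to $x\mapsto P'_{[-n,x-1]}(E)$, and $|\phi(x_j)|\le1$. If $E\notin A_j$, it follows that

$$\phi(0)^2\le\left|\frac{P'_{[-n,-1]}(E)}{P'_D(E)}\right|^2\le e^{-t[u_j^y(E)-5\epsilon/2]}.$$

For every $j$, each counted energy thus lies in $A_j$ or in $F_j=\{u_j^y\le1-3\epsilon/2\}$. Splitting the norm of each counted eigenvector among the origin and the $\Lambda_j$ gives

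$$N'_\Lambda\big((1-4\epsilon)t\big)\le1+\sum_j\operatorname{tr}[\mathbf 1_{\Lambda_j}\mathbf 1_{A_j}(H'_\Lambda)]+\sum_j\operatorname{tr}[\mathbf 1_{\Lambda_j}\mathbf 1_{F_j}(H'_\Lambda)].\tag{S5}$$

Apply T1 to each $s_j$. The first sum has mean at most $\pi y|\Lambda|^2/(2\eta\epsilon t)$. This is below $\epsilon t$ for small $\eta$, because $y/\eta\to0$.

For the second sum, bound $\mathbf 1_{F_j}$ by a continuous function with values in $[0,1]$, supported within $\eta$ of $F_j$. Equation (S3) and Weyl's inequality bound term $j$ by $|\Lambda_j|\rho_{Q_j}(F_j^+)+o(t)$, where $F_j^+$ is the closed $3\eta$-neighborhood of $F_j$. On $F_j^+$ we have $u\le u_j^y+\epsilon<1$ throughout the piece. The second sum is therefore at most $(\mathcal N+o(1))t$. ∎

### Typical samples

For Sec. III A, use Eq. (S5) with $v'=v$, the constant profile $Q_0$, and a small fixed $y$. The set $A_j$ does not depend on the potential in $\Lambda_j$. Applying T1 to each of these sites, the first sum has mean $O(yt/\epsilon)$. The second is almost surely at most $(2\xi+o(1))t$. Letting $y\to0$ and then $\epsilon\to0$, and using Lemma 1, gives the required upper bound in probability.

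## S5. Periodic potentials: proof of Lemma 5

Suppose that $\Phi=1$ for every periodic potential. On a constant background $c$, place impurities $c+\mu$ and $c-\mu$ alternately at spacing $d$, with $|c|+\mu\le V$.

An isolated impurity has perturbation determinant $1\mp\mu/\sqrt{(z-c)^2-4}$. The product of the two determinants is

$$\frac{(z-c)^2-m^2}{(z-c)^2-4},\qquad m=\sqrt{4+\mu^2}.$$

Expand its logarithm at infinity. For a polynomial $f$ and large $d$, the change in $\operatorname{tr}f(H)$ per period is

$$f(c+m)+f(c-m)-f(c+2)-f(c-2).\tag{S6}$$

By Eq. (S2) and polynomial approximation of $f'$ in $L^1$, this is also the limit as $d\to\infty$ for the function $f$ of Sec. III B. Our assumption forces it to vanish.

Differentiating in $m$ gives $f'(c+m)=f'(c-m)$ almost everywhere on the connected open set

$$|c|<V,\qquad2<m<\sqrt{4+(V-|c|)^2}.$$

Since $c+m$ and $c-m$ are independent variables, both sides equal a single constant. The set is symmetric under $c\to-c$ and $f'$ is odd, so this constant is zero. Hence $f$ is constant on $[2-V,B]$.

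On the other hand, with $d\nu=d\rho_0/\lambda_0$,

$$f(B)-f(B-x)=\int\ln\frac{B-E}{|B-x-E|}\,\nu(dE).$$

For $B-E>x$ the integrand is at least $x/(2B)$. For $B-E\le x$ it is at least $-\ln[x/(B-E)]$, whose integral is $O(x^2)$ by T4. So $f(B)>f(B-x)$ for small $x>0$, a contradiction. ∎

## S6. Lyapunov exponents: proof of Eq. (3.4)

### Lower bound

We use the entropy interpretation of the Lyapunov exponent [14]. The stationary ratio $z=\phi(x+1)/\phi(x)$ has the law of $E-v-Y$, where $Y$ is distributed as $1/z$ and is independent of $v$. Furstenberg's formula gives $\lambda_0=\mathbb E\ln|z|$.

The variable $z$ has a bounded density and a finite logarithmic moment, so its differential entropy $\mathsf h(z)$ is finite. Changing variables gives $\mathsf h(Y)=\mathsf h(z)-2\lambda_0$. Thus $2\lambda_0=\mathsf h(v+Y)-\mathsf h(Y)$ is the mutual information of $v$ and $v+Y$.

For $V\le1$, the event $|Y|>5$ forces $|z|>1$. Hence $\mathbb P(|Y|>5)\le\mathbb P(|Y|<1)$, and so $\mathbb P(|Y|\le5)\ge\frac12$. Pinsker's inequality now gives

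$$2\sqrt{\lambda_0}\ \ge\ \mathbb E\left[\frac vV\big(\tanh(v+Y)-\tanh Y\big)\right]\ \ge\ \frac{V}{6\cosh^26}.$$

### Upper bound

The argument adapts the function used in Ref. [15] and the Dirichlet integral method of Ref. [16]. Convolve $\rho_Q$ with a narrow, smooth, even kernel. This preserves $\lambda\ge0$. Call the result $\rho$, and write its mean as $\bar E$ and its variance as $2+s^2$. As the kernel narrows, $s^2\to\operatorname{Var}_Qv_0\le V^2$.

In the upper half-plane, define

$$w(z)=2\cosh\int\ln(z-E)\,\rho(dE)=z-\bar E-\frac{s^2}{2z}+O(z^{-2}).$$

Its boundary values are $X+iY$, with $X=2\cosh\lambda\cos\varphi$ and $Y=2\sinh\lambda\sin\varphi$. The function $Y$ has compact support, and the expansion gives $\int Y\,dE=\pi s^2/2$. By Green's formula,

$$0\le\iint_{\operatorname{Im}z>0}|w'-1|^2=\int Y\,dE-\int Y\,dX .$$

Integrating by parts, with $d\varphi=-\pi\,d\rho$,

$$\int Y\,dX=\pi\int(\sinh2\lambda-2\lambda\cos2\varphi)\,d\rho\ \ge\ 4\pi\int\lambda\sin^2\varphi\,d\rho .$$

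Therefore $\int\lambda\sin^2\varphi\,d\rho\le s^2/8$.

It remains to remove the smoothing. Since $\lambda_Q$ is finite everywhere, $\rho_Q$ has no atoms, so $\varphi\to\varphi_Q$ uniformly. Move the convolution from $\rho$ onto the integrand. The twice-smoothed $\lambda_Q$ converges boundedly and pointwise to $\lambda_Q$, and the second estimate in Eq. (3.4) follows. ∎
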